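\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\is}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\title{The Efron--Stein inequality with the optimal constant on generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random vector $X=(X_1,\ldots,X_n)$ satisfies the Efron--Stein inequality with constant $C$ if
$$\Var F(X)\le C\sum_{i=1}^n \E\Var\big(F(X)\mid X_j,\ j\ne i\big)$$
for every square integrable $F$. For independent coordinates this holds with $C=1$. In general it says that the Gibbs sampler has spectral gap at least $1/(Cn)$.

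We prove that the uniform measure on every generalized Orlicz ball, symmetric or not, satisfies the inequality with $C=2$. The constant is attained on the $\ell_1^n$ ball for every $n\ge2$. The same bound holds for log--concave densities which are non--increasing functions of an Orlicz sum. For the class of all unconditional convex bodies in $\R^n$ we show that the best constant is of order exactly $n$.
\end{abstract}

\section{Introduction}

The coordinates of a random point of a generalized Orlicz ball are in many respects almost independent. Pilipczuk and Wojtaszczyk \cite{PW} proved that their absolute values are negatively associated, and Wojtaszczyk \cite{W} extended this to densities of the form $m(\sum f_i(|x_i|))$. Negative association concerns monotone functions of disjoint sets of coordinates. In this paper we compare the same measures with product measures on \emph{all} square integrable functions, and we find the exact price of the dependence, which is a factor of $2$.

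It costs nothing to allow vector coordinates. We write $\R^N=\R^{d_1}\times\dots\times\R^{d_n}$ and $x=(x_1,\ldots,x_n)$, call the $x_i$ \emph{blocks}, and put $d=\max_i d_i$. The principal case is $d=1$.

\begin{Def}
Let $\mu$ be a probability measure on $\R^N$. Denote by $\E_i$ the conditional expectation given all blocks except the $i$-th, and put
$$\D(F)=\sum_{i=1}^n\E(F-\E_iF)^2 .$$
We say that $\mu$ satisfies the \emph{Efron--Stein inequality with constant $C$} if $\Var F\le C\,\D(F)$ for all $F\in L^2(\mu)$.
\end{Def}

Product measures satisfy it with $C=1$ \cite{ES,St}, and functions of one block show that $C$ cannot be smaller. The operator $P=\frac1n\sum_i\E_i$ is the transition operator of the Gibbs sampler, which on a convex body is also called coordinate hit--and--run. Since $\E F(F-PF)=\D(F)/n$, the inequality says that $P$ has spectral gap at least $1/(Cn)$.

Our main result, Theorem \ref{main}, gives the constant $d+1$ for all the Orlicz measures defined below, and this is optimal for every $d$ and every $n\ge2$. Theorem \ref{crit} is a version for non--separable constraints. Theorem \ref{unc} shows that symmetry cannot replace the Orlicz structure: for unconditional convex bodies the constant is at most $16n+8$, and it can be as large as $n/8$.

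The study of correlations on Orlicz balls was motivated by the central limit problem for convex bodies \cite{ABP} and by the Kannan--Lov\'asz--Simonovits conjecture, treated for many such balls in \cite{KM}. Proofs of that conjecture have recently appeared, for unconditional measures in \cite{MZ} and in general in \cite{BKL,BK}. We do not use them. By Theorem \ref{unc}, a dimension--free Poincar\'e inequality does not imply a dimension--free Efron--Stein inequality.

Spectral gaps of the optimal order were known for resampling dynamics on spheres and simplices and for Dirichlet laws \cite{CCL,Ca,KQS}. They were also known for smooth, strongly log--concave densities, in terms of a condition number \cite{ALZ}. The last assumption excludes uniform measures. For general convex bodies, polynomial bounds were obtained in \cite{LV,NS}. The best general bound we are aware of, a gap of order $n^{-3}$ for isotropic bodies, is due to Kook and Vempala \cite{KV}; we quote it from memory, and nothing below depends on it. Our results give gaps $1/(2n)$ for Orlicz balls and $c/n^2$ for unconditional bodies, both optimal in their classes. We do not determine the correct order for arbitrary isotropic convex bodies.

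We shall work with the following class of measures.

\begin{Def}
A \emph{profile} is an upper semicontinuous, non--increasing, log--concave function $m:[0,\infty)\to[0,\infty)$ with $m(0)>0$ and $m(t)\to0$ as $t\to\infty$. We put $m(\infty)=0$. An \emph{Orlicz measure} is a probability measure on $\R^N$ with density
$$m\big(f_1(x_1)+\dots+f_n(x_n)\big),$$
where $m$ is a profile and the functions $f_i:\R^{d_i}\to[0,\infty]$ are convex and lower semicontinuous.
\end{Def}

If $m$ is a multiple of $\mathbf 1_{[0,1]}$, this is the uniform measure on the generalized Orlicz ball $\{\sum f_i(x_i)\le1\}$. The $f_i$ need not be even.

Two elementary lemmas will be needed. Both rely on the fact that $\E(F-\E_iF)^2$ is the minimum of $\E(F-G)^2$ over all $G$ which do not depend on the $i$-th block.

\begin{lemma}\label{image}
If the law of $(X_1,\ldots,X_n)$ satisfies the Efron--Stein inequality with constant $C$, then so does the law of $(T_1(X_1),\ldots,T_n(X_n))$, for any measurable maps $T_i$.
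\end{lemma}

\begin{proof}
A function of $(T_j(X_j))_{j\ne i}$ is a function of $(X_j)_{j\ne i}$. So the minimum above, computed for $X$, is at most the one computed for the image.
\end{proof}

\begin{lemma}\label{limit}
Let log--concave functions $\rho_k$ on $\R^N$ converge pointwise to a probability density $\rho$. Then $\int\rho_k\to1$. If for all large $k$ the measure with density $\rho_k/\int\rho_k$ satisfies the Efron--Stein inequality with constant $C$, then so does the measure with density $\rho$.
\end{lemma}

\begin{proof}
Pointwise convergence of log--concave functions to an integrable limit with positive integral implies convergence of the integrals \cite[Lemma 3.2]{AKM}. By Scheff\'e's lemma the normalized measures $\mu_k$ converge to $\mu=\rho\,dx$ in total variation. Let $F$ be bounded, and let $G_i$ be a bounded version of $\E_iF$, taken with respect to $\mu$, which does not depend on $x_i$. Then
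$$\Var_{\mu_k}F\le C\sum_i\int(F-G_i)^2d\mu_k .$$
Letting $k\to\infty$ proves the inequality for bounded $F$. Both of its sides are continuous on $L^2(\mu)$, so it holds in general.
\end{proof}

\section{A Bochner type lemma}

By duality, the Efron--Stein inequality asks us to write a function $h$ of mean zero as $\sum h_i$, with $\E_ih_i=0$ and $\sum\|h_i\|^2\le C\|h\|^2$. We shall write $h$ as a divergence and let $h_i$ be the part coming from the $i$-th block.

This belongs to H\"ormander's $L^2$ method, used in convex geometry in \cite{CFM,Kl}. As we recall it, the link between hit--and--run walks and the divergence equation is also the basis of \cite{KV}. Inserting an auxiliary weight into Bochner's formula is familiar from complex analysis \cite{OT} and from dimensional variance inequalities \cite{Ng}. The point of the present argument is the choice of weights. We take the first and second tail integrals of the profile, and then a single identity serves both for $h$ and for each $h_i$.

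\begin{Def}
A pair $(m,\Phi)$ is \emph{regular} if
\begin{itemize}
\item $m=e^{-\varphi}$, where $\varphi:\R\to\R$ is smooth, convex, non--decreasing and non--constant;
\item $\Phi:\R^N\to\R$ is convex, bounded below, and has a locally Lipschitz gradient;
\item $m(\Phi(x))\,dx$ is a probability measure, which we denote by $\mu$.
\end{itemize}
For such a pair we put
$$M(t)=\int_t^\infty m(r)\,dr,\qquad M_2(t)=\int_t^\infty M(r)\,dr .$$
\end{Def}

\begin{lemma}\label{tails}
The function $M/m$ is non--increasing, and $M_2\le M^2/m\le 2M_2$.
\end{lemma}

\begin{proof}
We have $M(t)/m(t)=\int_0^\infty m(t+r)/m(t)\,dr$, and the integrand is non--increasing in $t$ by log--concavity. Hence
$$M_2(t)=\int_t^\infty\frac Mm\,m\le\frac{M(t)}{m(t)}\,M(t).$$
Since $m$ is non--increasing, $M(t)^2=2\int_t^\infty Mm\le2m(t)M_2(t)$.
\end{proof}

In the rest of this section $(m,\Phi)$ is regular. In expressions on $\R^N$ the letters $m,M,M_2$ stand for the compositions with $\Phi$. Integrals are with respect to Lebesgue measure on $\R^N$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The symbols $\nabla_i$, $\nabla_i^2$, $\Delta_i$ and $\dv_i$ denote the gradient, Hessian, Laplacian and divergence in the $i$-th block. The Hilbert--Schmidt norm of a matrix $A$ is $|A|$. The Hessian of $\Phi$ exists almost everywhere.

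For $u\in C_c^\infty(\R^N)$ define
\begin{equation}\label{defh}
h_i=\frac1m\dv_i(M\nabla_iu)=\frac Mm\Delta_iu-\is{\nabla_i\Phi}{\nabla_iu},
\qquad
h=\sum_{i=1}^nh_i=\frac1m\dv(M\nabla u).
\end{equation}
In the limiting case of the uniform measure on $\{\Phi\le1\}$, the weight $M$ is proportional to $1-\Phi$. The field $M\nabla u$ then vanishes on the boundary, so each of its components can be integrated by parts separately.

\begin{lemma}\label{dual}
Suppose that $\sum_i\|h_i\|^2\le C\|h\|^2$ for every $u\in C_c^\infty(\R^N)$. Then $\mu$ satisfies the Efron--Stein inequality with constant $C$.
\end{lemma}

\begin{proof}
The function $mh_i$ is the divergence in $x_i$ of a compactly supported field, so $\E_ih_i=0$. For $F\in L^2(\mu)$ it follows that
$$\E Fh=\sum_i\E(F-\E_iF)h_i\le\sqrt{C\,\D(F)}\;\|h\| .$$
The functions $h$ form a linear space of functions of mean zero. If this space is dense among all such functions, we may let $h$ tend to $F-\E F$, and the lemma follows.

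Let $F_0\in L^2(\mu)$ be orthogonal to every $h$. We have to show that $F_0$ is constant. The assumption reads $\int F_0\dv(M\nabla u)=0$ for all $u$, that is,
$$\Delta(MF_0)=\dv(F_0\nabla M)$$
in the sense of distributions. The right side is the divergence of a locally square integrable field, so $MF_0\in H^1_{\rm loc}$ by elliptic regularity. As $M$ is positive and $C^1$, also $F_0\in H^1_{\rm loc}$. Thus $\int M\is{\nabla F_0}{\nabla u}=0$ for every compactly supported $u\in H^1$. Taking $u=\chi^2F_0$ with $\chi\in C_c^\infty$ and using the Cauchy--Schwarz inequality, we get
$$\int M\chi^2|\nabla F_0|^2\le4\int MF_0^2|\nabla\chi|^2 .$$
Since $\Phi$ is bounded below, Lemma \ref{tails} shows that $M/m$ is bounded on $\R^N$. Hence $\int MF_0^2<\infty$. Choose $\chi(x)=\chi_0(x/R)$ with $\chi_0=1$ near the origin, and let $R\to\infty$. The right side tends to zero, so $\nabla F_0=0$.
\end{proof}

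We now compute the norms which appear in Lemma \ref{dual}.

\begin{lemma}\label{bochner}
For every $u\in C_c^\infty(\R^N)$ and every $i$,
\begin{align}
\|h\|^2&=\int M_2|\nabla^2u|^2+\int M\is{\nabla^2\Phi\,\nabla u}{\nabla u}
+\int\Big(\frac{M^2}m-M_2\Big)(\Delta u)^2,\label{full}\\
\|h_i\|^2&=\int M_2|\nabla_i^2u|^2+\int M\is{\nabla_i^2\Phi\,\nabla_iu}{\nabla_iu}
+\int\Big(\frac{M^2}m-M_2\Big)(\Delta_iu)^2.\label{part}
\end{align}
\end{lemma}

\begin{proof}
Write $w=\nabla u$, $H=\nabla^2u$ and $T=\is{\nabla\Phi}{w}$. We have
$$\nabla M_2=-M\nabla\Phi,\qquad \nabla M=-m\nabla\Phi,\qquad \dv\big((\Delta u)w-Hw\big)=(\Delta u)^2-|H|^2 .$$
Therefore, almost everywhere,
\begin{align*}
\dv\big(M_2((\Delta u)w-Hw)\big)&=M_2\big((\Delta u)^2-|H|^2\big)-MT\Delta u+M\is{\nabla\Phi}{Hw},\\
\dv(MTw)&=-mT^2+M\is{\nabla^2\Phi\,w}{w}+MT\Delta u+M\is{\nabla\Phi}{Hw}.
\end{align*}
Both fields are Lipschitz and compactly supported, so both expressions have integral zero. Subtracting them gives
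$$\int\big(M_2(\Delta u)^2-2MT\Delta u+mT^2\big)=\int M_2|H|^2+\int M\is{\nabla^2\Phi\,w}{w}.$$
By (\ref{defh}), $mh^2=(M^2/m)(\Delta u)^2-2MT\Delta u+mT^2$, and (\ref{full}) follows. For (\ref{part}), perform the same computation with derivatives in $x_i$ only.
\end{proof}

The last term of (\ref{full}) is non--negative by Lemma \ref{tails}. We record the resulting bound:
\begin{equation}\label{lower}
\int M_2|\nabla^2u|^2+\int M\is{\nabla^2\Phi\,\nabla u}{\nabla u}\le\|h\|^2 .
\end{equation}

\begin{lemma}\label{regular}
Suppose that for almost every $x$ and every $w=(w_1,\ldots,w_n)\in\R^N$,
\begin{equation}\label{theta}
\sum_{i=1}^n\is{\nabla_i^2\Phi(x)\,w_i}{w_i}\le\theta\,\is{\nabla^2\Phi(x)\,w}{w}.
\end{equation}
Then $\mu$ satisfies the Efron--Stein inequality with constant $\max\{d+1,\theta\}$.
\end{lemma}

\begin{proof}
We have $(\Delta_iu)^2\le d\,|\nabla_i^2u|^2$, and $M^2/m-M_2\le M_2$ by Lemma \ref{tails}. Insert these bounds into (\ref{part}) and sum over $i$. Since $\sum_i|\nabla_i^2u|^2\le|\nabla^2u|^2$, we obtain
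$$\sum_i\|h_i\|^2\le(d+1)\int M_2|\nabla^2u|^2+\theta\int M\is{\nabla^2\Phi\,\nabla u}{\nabla u}.$$
By (\ref{lower}) this is at most $\max\{d+1,\theta\}\|h\|^2$, and Lemma \ref{dual} applies.
\end{proof}

\section{The Efron--Stein inequality for Orlicz balls}

For an Orlicz sum the Hessian is block diagonal, so (\ref{theta}) holds with $\theta=1$. It remains to remove the smoothness assumptions.

\begin{lemma}\label{approx}
{\rm (a)} Let $f:\R^{d_i}\to[0,\infty]$ be convex, lower semicontinuous and not identically $\infty$. There are smooth convex functions $f^{(k)}\le f$, each bounded below, which converge to $f$ pointwise.

{\rm (b)} Let $m$ be a profile. There are smooth, convex, non--decreasing and non--constant functions $\varphi_k:\R\to\R$ with the following property. If $t\in[0,\infty]$ and real numbers $t_k\le t$ converge to $t$, then $e^{-\varphi_k(t_k)}\to m(t)$.
\end{lemma}

\begin{proof}
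A proper lower semicontinuous convex function $g$ is the supremum of a sequence of affine functions $\ell_j$. The functions
$$g_k=\frac1k\log\Big(\frac1k\sum_{j\le k}e^{k\ell_j}\Big)$$
are smooth and convex, and
\begin{equation}\label{soft}
\max_{j\le k}\ell_j-\frac{\log k}k\le g_k\le g .
\end{equation}
For (a), take $g=f$ and $\ell_1=0$.

For (b), take $g=-\log m$, extended by the constant $g(0)$ to the negative half--line. All the $\ell_j$ are then non--decreasing. As $g$ is not constant, we may assume that $\ell_1$ has positive slope. Put $\varphi_k=g_k$. For finite $t$, (\ref{soft}) gives $\varphi_k(t_k)\le g(t)$ and $\liminf\varphi_k(t_k)\ge\ell_j(t)$ for every $j$. Thus $\varphi_k(t_k)\to g(t)$. For $t=\infty$, the function $\ell_1$ forces $\varphi_k(t_k)\to\infty$.
\end{proof}

We first state what this gives for a constraint which is not separable.

\begin{thm}\label{crit}
Let $\Phi:\R^N\to[0,\infty)$ be a convex $C^2$ function satisfying {\rm (\ref{theta})}, and let $m$ be a profile such that $m(\Phi)$ is a probability density. Then the corresponding measure satisfies the Efron--Stein inequality with constant $\max\{d+1,\theta\}$.
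\end{thm}

\begin{proof}
The log--concave functions $e^{-\varphi_k(\Phi)}$ converge pointwise to $m(\Phi)$. For large $k$ they are integrable, and after normalization they come from regular pairs. Apply Lemmas \ref{regular} and \ref{limit}.
\end{proof}

The dependence on $\theta$ is exact. Let $d=1$ and consider the uniform measure on an ellipsoid $\{\is{Ax}x\le1\}$. Its covariance matrix is $cA^{-1}$ for some $c>0$, and $x_i-\E_ix_i=(Ax)_i/A_{ii}$. For $F(x)=\is bx$ this gives
$$\Var F=c\is{A^{-1}b}b,\qquad \D(F)=c\sum_ib_i^2/A_{ii}.$$
The supremum over $b$ of the ratio of these quantities is the least $\theta$ for which (\ref{theta}) holds with $\Phi(x)=\is{Ax}x$. So whenever this $\theta$ is at least $2$, it is the optimal constant.

We come to the main result.

\begin{thm}\label{main}
Every Orlicz measure on $\R^{d_1}\times\dots\times\R^{d_n}$ satisfies the Efron--Stein inequality with constant $d+1$. In particular, if $X$ is uniformly distributed on a generalized Orlicz ball in $\R^n$, then
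$$\Var F(X)\le2\sum_{i=1}^n\E\Var\big(F(X)\mid X_j,\ j\ne i\big)$$
for every square integrable $F$. For every $d\ge1$ and $n\ge2$, the constant $d+1$ is attained by the uniform measure on the $\ell_1$ ball of $(\R^d)^n$.
\end{thm}

\begin{proof}
Let the density be $m(\Phi)$ with $\Phi(x)=\sum f_i(x_i)$. Take $f_i^{(k)}$ and $\varphi_k$ from Lemma \ref{approx}, and put $\Phi_k(x)=\sum f_i^{(k)}(x_i)$. Then $\Phi_k\le\Phi$ and $\Phi_k\to\Phi$ pointwise. Hence the log--concave functions $e^{-\varphi_k(\Phi_k)}$ converge pointwise to $m(\Phi)$. For large $k$ they are integrable, and after normalization they come from regular pairs satisfying (\ref{theta}) with $\theta=1$. The inequality follows from Lemmas \ref{regular} and \ref{limit}.

For the last assertion put $Y_i=\|x_i\|_1$ and $S=1-\sum Y_i$. Given the other blocks, $x_i$ is uniform on the $\ell_1^d$ ball of radius $Y_i+S$. Therefore
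$$\E_iY_i=\frac d{d+1}(Y_i+S),\qquad Y_i-\E_iY_i=\frac{Y_i-dS}{d+1}.$$
The function $F=Y_1-Y_2$ has mean zero and satisfies $\sum_i(F-\E_iF)=F/(d+1)$. Multiplying by $F$ and taking expectations gives $\Var F=(d+1)\D(F)$.
\end{proof}

Here are some consequences. In part (b), negative association would require the $g_i$ to be monotone functions of $|X_i|$, while here they are arbitrary. Part (c) makes no log--concavity assumption.

\begin{cor}
Let $X$ be distributed according to an Orlicz measure $\mu$ on $\R^n$, with $d=1$.

{\rm (a)} The Gibbs sampler for $\mu$ has spectral gap at least $1/(2n)$. For every initial law $\nu$,
$$\chi^2(\nu P^k\,|\,\mu)\le e^{-k/n}\chi^2(\nu\,|\,\mu).$$

{\rm (b)} For all square integrable $g_i(X_i)$ and $F(X)$,
$$\Var\sum_ig_i(X_i)\le2\sum_i\Var g_i(X_i),\qquad
\sum_i\Var\E\big(F(X)\mid X_i\big)\le2\Var F(X).$$

{\rm (c)} Let $Y_1,\ldots,Y_n$ be independent positive random variables with non--increasing densities on $(0,\infty)$, and let $t>0$. Their law conditioned on $\sum Y_i\le t$ satisfies the Efron--Stein inequality with constant $2$.
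\end{cor}

\begin{proof}
(a) The operator $P$ is an average of orthogonal projections. By Theorem \ref{main}, its spectrum on functions of mean zero lies in $[0,1-\frac1{2n}]$.

(b) We have $\D(\sum g_i)=\sum\E(g_i-\E_ig_i)^2\le\sum\Var g_i$, which gives the first inequality. Apply it to $g_i=\E(F\mid X_i)$, and let $V=\sum\Var g_i$. Then $V=\Cov(F,\sum g_i)\le\sqrt{2V\Var F}$.

(c) The distribution function of $Y_i$ is concave on $[0,\infty)$, so its quantile function $f_i$ is convex on $[0,1)$. Extend $f_i$ to the point $1$ by its limit, and by $\infty$ outside $[0,1]$. The conditioned law is the image under $(f_1,\ldots,f_n)$ of the uniform measure on $\{\sum f_i(x_i)\le t\}$. Apply Theorem \ref{main} and Lemma \ref{image}.
\end{proof}

\section{The Efron--Stein inequality for unconditional bodies}

A norm on $\R^n$ is unconditional if it is invariant under changes of signs of the coordinates. Its Hessian need not satisfy (\ref{theta}) with any $\theta$. We gain diagonal curvature by writing $|x_i|=|z_i|^2$ with $z_i\in\R^2$, and we replace (\ref{theta}) by an integration by parts along rays.

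\begin{lemma}\label{lift}
Let $\Psi:[0,\infty)^n\to[0,\infty)$ be convex and homogeneous of degree one. Assume that it is smooth, up to the boundary, away from the origin, and has positive partial derivatives there. Let $m=e^{-\varphi}$ be as in the definition of a regular pair. Then the probability measure on $\R^n$ with density proportional to $m(\Psi(|x_1|,\ldots,|x_n|))$ satisfies the Efron--Stein inequality with constant $16n+8$.
\end{lemma}

\begin{proof}
Rescaling the coordinates, we may assume that $\Psi(e_i)=1$ for all $i$. Write $\Psi_i=\partial_i\Psi$. Subadditivity, monotonicity and Euler's identity give, on the positive orthant,
\begin{equation}\label{psi}
\Psi_i\le1,\qquad x_i\le\Psi(x),\qquad x_i\Psi_i(x)\le\Psi(x).
\end{equation}

On $(\R^2)^n$ put $\Phi(z)=\Psi(|z_1|^2,\ldots,|z_n|^2)$. This function is convex, homogeneous of degree two and smooth away from the origin, so its gradient is Lipschitz. After multiplying $m$ by a constant, $(m,\Phi)$ is a regular pair. The map $(p,q)\mapsto\sgn(p)(p^2+q^2)$ carries Lebesgue measure on $\R^2$ to a multiple of Lebesgue measure on $\R$. By Lemma \ref{image}, it therefore suffices to prove the inequality for the measure $m(\Phi(z))\,dz$, with blocks $z_i$. We use the notation of Section 2.

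Fix $u\in C_c^\infty$ and put
$$H=\nabla^2u,\qquad G=\sum_i\Psi_i\,|\nabla_iu|^2,$$
where $\Psi_i$ is evaluated at $(|z_1|^2,\ldots,|z_n|^2)$. The chain rule and the convexity of $\Psi$ give $\is{\nabla^2\Phi\,\nabla u}{\nabla u}\ge2G$. Thus (\ref{lower}) yields
\begin{equation}\label{lowerG}
\int M_2|H|^2+2\int MG\le\|h\|^2 .
\end{equation}

The field $MGz$ is Lipschitz and compactly supported, and $\is z{\nabla\Phi}=2\Phi$. Integrating its divergence over $\R^{2n}$, we get
\begin{equation}\label{radial}
2\int m\Phi G=2n\int MG+\int M\is z{\nabla G}.
\end{equation}
The functions $\Psi_i$ are constant along rays, so
$$\is z{\nabla G}=2\sum_i\Psi_i\is{\nabla_iu}{(Hz)_i}.$$
By (\ref{psi}) we have $\Psi_i\le1$ and $|z|^2\le n\Phi$. Hence $|\is z{\nabla G}|\le2\sqrt{n\Phi G}\,|H|$, and by Lemma \ref{tails},
$$M|\is z{\nabla G}|\le m\Phi G+n\frac{M^2}m|H|^2\le m\Phi G+2nM_2|H|^2 .$$
Inserting this into (\ref{radial}) and using (\ref{lowerG}), we obtain
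\begin{equation}\label{hardy}
\int m\Phi G\le2n\Big(\int MG+\int M_2|H|^2\Big)\le2n\|h\|^2 .
\end{equation}

Finally, $|\nabla_i\Phi|^2=4\Psi_i^2|z_i|^2\le4\Psi_i\Phi$ by (\ref{psi}), and $(\Delta_iu)^2\le2|\nabla_i^2u|^2$. So (\ref{defh}) and Lemma \ref{tails} give
\begin{align*}
\sum_i\|h_i\|^2&\le2\sum_i\int\frac{M^2}m(\Delta_iu)^2+2\sum_i\int m|\nabla_i\Phi|^2|\nabla_iu|^2\\
&\le8\int M_2|H|^2+8\int m\Phi G .
\end{align*}
By (\ref{lowerG}) and (\ref{hardy}) this is at most $(16n+8)\|h\|^2$. Lemma \ref{dual} completes the proof.
\end{proof}

\begin{thm}\label{unc}
Let $\|\cdot\|_K$ be an unconditional norm on $\R^n$ with unit ball $K$, and let $m$ be a profile such that $m(\|x\|_K)$ is a probability density. The corresponding measure satisfies the Efron--Stein inequality with constant $16n+8$. In particular, so does the uniform measure on $K$. For every even $n$ there is an unconditional convex body in $\R^n$ whose uniform measure does not satisfy the inequality with any constant smaller than $n/8$.
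\end{thm}

\begin{proof}
On the positive orthant we have $\|x\|_K=\sup_j\is{a_j}x$, where $(a_j)$ is dense in the set of points of the polar body with strictly positive coordinates. The functions
$$\Psi^{(k)}(x)=\Big(\frac1k\sum_{j\le k}\is{a_j}x^k\Big)^{1/k}$$
satisfy the assumptions of Lemma \ref{lift}. They are at most $\|x\|_K$ and converge to it pointwise. With $\varphi_k$ from Lemma \ref{approx}, the log--concave functions $\exp(-\varphi_k(\Psi^{(k)}(|x_1|,\ldots,|x_n|)))$ converge pointwise to $m(\|x\|_K)$. The upper bound follows from Lemmas \ref{lift} and \ref{limit}.

For the lower bound let $n=2k$ and
$$K=\{(x,y)\in\R^k\times\R^k:\ \|x\|_\infty+\|y\|_\infty\le1\},\qquad F=\|x\|_\infty .$$
The density of $F$ is proportional to $t^{k-1}(1-t)^k$ on $[0,1]$. Therefore
$$\E F^2=\frac k{2(2k+1)},\qquad\Var F=\frac k{2(2k+1)^2}.$$
Let $F'$ be the second largest of the numbers $|x_i|$, with $F'=0$ if $k=1$. The function $F_i=\max_{j\ne i}|x_j|$ does not depend on $x_i$, and it differs from $F$ only when $|x_i|$ is the largest. Also, $F$ does not depend on $y$. Hence
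$$\D(F)\le\sum_{i\le k}\E(F-F_i)^2=\E(F-F')^2 .$$
Given $F$, the ratio $F'/F$ is the maximum of $k-1$ independent variables uniform on $[0,1]$. It follows that
$$\E(F-F')^2=\frac2{k(k+1)}\,\E F^2=\frac1{(k+1)(2k+1)} .$$
Consequently
$$\frac{\Var F}{\D(F)}\ge\frac{k(k+1)}{2(2k+1)}\ge\frac k4=\frac n8 .\qedhere$$
\end{proof}

Thus coordinate hit--and--run has relaxation time at most $2n$ on every generalized Orlicz ball, while its worst relaxation time on unconditional convex bodies is of order $n^2$.

\begin{thebibliography}{99}

\bibitem{ABP} M. Anttila, K. Ball and I. Perissinaki, The central limit problem for convex bodies, \emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{AKM} S. Artstein-Avidan, B. Klartag and V. Milman, The Santal\'o point of a function, and a functional form of the Santal\'o inequality, \emph{Mathematika} 51 (2004).

\bibitem{ALZ} F. Ascolani, H. Lavenant and G. Zanella, Entropy contraction of the Gibbs sampler under log-concavity, preprint, 2024.

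\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan, A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.

\bibitem{Ca} P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, \emph{ALEA} 4 (2008).

\bibitem{CCL} E. Carlen, M. C. Carvalho and M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, \emph{Acta Math.} 191 (2003).

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004).

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981).

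\bibitem{KQS} S. Kim, M. Quattropani and F. Sau, Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs, preprint, 2025.

\bibitem{Kl} B. Klartag, A Berry--Esseen type inequality for convex bodies with an unconditional basis, \emph{Probab. Theory Related Fields} 145 (2009).

\bibitem{KM} A. V. Kolesnikov and E. Milman, The KLS isoperimetric conjecture for generalized Orlicz balls, \emph{Ann. Probab.} 46 (2018).

\bibitem{KV} Y. Kook and S. Vempala, Spectral gaps of hit-and-run and coordinate hit-and-run, preprint, 2026.

\bibitem{LV} A. Laddha and S. Vempala, Convergence of Gibbs sampling: coordinate hit-and-run mixes fast, \emph{Discrete Comput. Geom.} 70 (2023).

\bibitem{MZ} D. Mikulincer and I. Zadik, A dimension-free bound for the isoperimetric constant of unconditional log-concave measures, arXiv:2609.38295.

\bibitem{NS} H. Narayanan and P. Srivastava, On the mixing time of coordinate hit-and-run, \emph{Combin. Probab. Comput.} 31 (2022).

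\bibitem{Ng} V. H. Nguyen, Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem, \emph{J. Funct. Anal.} 266 (2014).

\bibitem{OT} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987).

\bibitem{PW} M. Pilipczuk and J. O. Wojtaszczyk, The negative association property for the absolute values of random variables equidistributed on a generalized Orlicz ball, \emph{Positivity} 12 (2008).

\bibitem{St} J. M. Steele, An Efron--Stein inequality for nonsymmetric statistics, \emph{Ann. Statist.} 14 (1986).

\bibitem{W} J. O. Wojtaszczyk, A simpler proof of the negative association property for absolute values of measures tied to generalized Orlicz balls, arXiv preprint, 2009.

\end{thebibliography}

\end{document}
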